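\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}

\newcommand{\C}{\mathbb{C}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Mgn}{\overline{M}_{g,n}}
\newcommand{\Qgn}{\overline{Q}_{g,n}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\End}{\mathcal{E}nd\,}
\newcommand{\vv}{\mathrm{virt}}

\title{Stable maps, stable quotients and\\ deformations of the trivial bundle}
\author{Claude}
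\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Marian--Oprea--Pandharipande that the stable quotient invariants of a Grassmannian equal its Gromov--Witten invariants in every genus. When the trivial bundle is allowed to deform, the two moduli spaces become smooth and share a dense open substack. Their fundamental classes therefore have the same push-forward, and the theorem follows by restricting to the trivial bundle.
\end{abstract}

\tableofcontents

\section{Introduction}

The space of maps from smooth curves to a Grassmannian can be compactified by stable maps or by stable quotients. Marian, Oprea and Pandharipande \cite{mop} proved that the two virtual classes define the same invariants, and Manolache \cite[Theorem 4.3]{man} gave a second proof. We deduce this theorem from the fact that the push-forward of a fundamental class depends only on a dense open subset.

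We first recall the two spaces and then describe the argument.

\subsection{The two compactifications}\label{two}

We work over $\C$, and Chow groups have rational coefficients. Let $\G=\G(k,r)$ be the Grassmannian of $k$-dimensional subspaces of $\C^r$. We keep the standing assumptions $0<k<r$ and $2g-2+n\geq0$ of \cite[Section 5.1]{mop}. If $2g-2+n=0$ we take $d>0$, since otherwise both spaces are empty.

Let $(C,x_1,\dots,x_n)$ be a prestable curve of genus $g$. A component of $C$ is \emph{unstable} if it is smooth and rational and has at most two special points. Consider exact sequences
\[
0\to S\to\OO_C^{\oplus r}\to Q\to0,
\]
where $S$ is a vector bundle of rank $k$ and degree $-d$, and $Q$ is locally free at the nodes and markings. In families, $Q$ is required to be flat over the base.

\paragraph{Stable maps.} Such a sequence is a stable map if
\begin{itemize}
\item[(M)] $Q$ is locally free, and $S$ has negative degree on each unstable component.
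\end{itemize}

\paragraph{Stable quotients.} It is a stable quotient if
\begin{itemize}
\item[(Q)] each unstable component has exactly two special points, and $S$ has negative degree on it.
\end{itemize}

Both conditions are open, and the moduli stacks $\Mgn(\G,d)$ and $\Qgn(\G,d)$ are proper and Deligne--Mumford (\cite{bm}, \cite[Theorem 1]{mop}). Each has an evaluation map $ev=(ev_1,\dots,ev_n)$ to $\G^n$. Each has a perfect obstruction theory $(R\pi_*(S^\vee\otimes Q))^\vee$ relative to the stack $\fM=\fM_{g,n}$ of prestable curves, where $\pi$ denotes the universal curve (\cite{b}, \cite[Theorem 2]{mop}, \cite{ckm}). The virtual classes have dimension $3g-3+n+\chi_d$, where
\[
\chi_d=rd+k(r-k)(1-g).
\]

\subsection{Deforming the trivial bundle}

Assume that $2g-2+n>0$. The two remaining cases are easier and are treated at the end.

In Section \ref{bundles} we choose a smooth stack $B\to\Mgn$ of rank $r$ bundles $V$ on stable curves, with a section $\sigma$ along which $V$ is trivial.

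In Section \ref{moving} we replace $\OO^{\oplus r}$ by $V$ in the definitions above. This gives stacks $\cM$ and $\cQ$, proper over $B$, and cartesian squares
\begin{equation}\label{squares}
\vcenter{\xymatrix{
\Mgn(\G,d)\ar[r]^-{st}\ar[d]&\Mgn\ar[d]^{\sigma}&\Qgn(\G,d)\ar[l]_-{st}\ar[d]\\
\cM\ar[r]&B&\cQ.\ar[l]}}
\end{equation}
The main point is that $H^1(\End V)$ surjects onto the obstruction space $H^1(S^\vee\otimes Q)$, so every obstruction can be cancelled by moving $V$. Hence $\cM$ and $\cQ$ are smooth, and the two virtual classes are $\sigma^![\cM]$ and $\sigma^![\cQ]$. A dimension count shows that $\cM$ and $\cQ$ have a dense open substack in common.

In Section \ref{comparison} we push $[\cM]$ and $[\cQ]$ forward to a common target and apply $\sigma^!$. The result is Theorem \ref{final}.

\paragraph{Relation to other works.}
The proof in \cite{mop} and its extension by Toda \cite{toda} use virtual localization and compare the contributions of the fixed loci. Manolache \cite{man} avoids localization. She builds a third space dominating the other two, proves that it is proper, and applies Costello's formula and her virtual push-forward theorem. The statement is also an instance of the quasimap wall-crossing formula of Ciocan-Fontanine and Kim \cite{ck1,ck2}. Zhou \cite{zhou} proved that formula in general by localization on a master space; see also \cite{cjr}. The wall-crossing methods reach many targets that ours does not. For the Grassmannian, our argument needs no localization, no virtual push-forward theorem and no new valuative criterion, and it never relates rational tails to torsion.

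The ingredients have precedents. For a fixed smooth curve and a varying bundle, smoothness of the stack of flags of subsheaves goes back to Laumon \cite{laumon}. The closest earlier work we know is that of Campbell \cite{campbell}. Again for a fixed smooth curve, he proves that stable maps to a varying flag bundle form a smooth stack, in which honest sections are dense. Deforming the trivial bundle to a general one is familiar from intersection theory on Quot schemes \cite{holla,mo}, and it is an algebraic analogue of the perturbations of Ruan and Tian \cite{rt}. The twisting line bundle of Section \ref{bundles} is taken from \cite[Section 2.3]{ck2}. The count by saturation in Proposition \ref{dense} is classical; see \cite{bdw,pr}. Our contribution is to combine these over $\Mgn$ and to observe that they prove the comparison theorem.

\section{Moduli of bundles on stable curves}\label{bundles}

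Until Theorem \ref{final} we assume that $2g-2+n>0$. We omit the markings from the notation.

The universal curve over $\Mgn$ has a projective coarse space \cite{knudsen}. Pulling back a high power of an ample line bundle, we obtain a line bundle $L$ on the universal curve which is generated by $m$ global sections and has $H^1(\bar C,L)=0$ on every fiber $\bar C$. Let $\ell$ be its degree on the fibers. The sections make $\OO$ a subbundle of $L^{\oplus m}$, so we have a subbundle
\begin{equation}\label{trivial}
\OO^{\oplus r}\subset W:=L^{\oplus N},\qquad N=rm.
\end{equation}

\begin{construction}
Let $B$ be the stack of pairs $(\bar C,V)$, where $\bar C$ is a stable curve and $V\subset W|_{\bar C}$ is a subbundle of rank $r$ and degree $0$ such that
\[
H^1(\bar C,V^\vee\otimes W)=0.
\]
It is open in a relative Quot scheme over $\Mgn$, so it is a separated Deligne--Mumford stack of finite type. The subbundle (\ref{trivial}) defines a section $\sigma:\Mgn\to B$.
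\end{construction}

\begin{lemma}\label{base}
The morphism $B\to\Mgn$ is smooth of constant relative dimension, say $b$. In particular $\sigma$ is a regular embedding of codimension $b$. If $T$ is the relative tangent space at $(\bar C,V)$, then the Kodaira--Spencer map $\kappa:T\to H^1(\bar C,\End V)$ is surjective.
\end{lemma}

\begin{proof}
The Quot scheme has relative tangent space $T=H^0(V^\vee\otimes W/V)$ and obstruction space $H^1(V^\vee\otimes W/V)$. The map $\kappa$ is the connecting homomorphism of
\[
0\to\End V\to V^\vee\otimes W\to V^\vee\otimes W/V\to0.
\]
The middle term has no $H^1$. Hence $\kappa$ is surjective and the obstruction space vanishes. The relative dimension $\chi(V^\vee\otimes W/V)$ is constant by Riemann--Roch.
\end{proof}

Recall that $\fM$ is smooth of dimension $3g-3+n$ and that smooth curves are dense in it. Using the stabilization morphism $\fM\to\Mgn$, put
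\[
\fB=\fM\times_{\Mgn}B.
\]
This stack is smooth over $\fM$ of relative dimension $b$. A point of $\fB$ consists of a prestable curve $C$, with stabilization $p:C\to\bar C$, and a point $(\bar C,V)$ of $B$. We write $V_C$, $W_C$, $L_C$ for the pull-backs of $V$, $W$, $L$ by $p$. Since $Rp_*\OO_C=\OO_{\bar C}$, we have
\begin{equation}\label{leray}
H^1(\bar C,\End V)=H^1(C,\End V_C).
\end{equation}

\section{Maps and quotients for a varying bundle}\label{moving}

\subsection{Construction}

\begin{construction}
For any integer $d$, let $\fX_d$ be the stack of points $(C,V)$ of $\fB$ together with an exact sequence
\[
0\to S\to V_C\to Q\to0.
\]
Here $S$ is a vector bundle of rank $k$ and degree $-d$, and $Q$ is flat over the base and locally free at the nodes and markings. Thus $\fX_d$ is open in the relative Quot space of $V_C$ over $\fB$.

Let $\cM$ and $\cQ$ be the loci in $\fX_d$ where (M) and (Q) hold, respectively. Let $\cU\subset\cM\cap\cQ$ be the open locus where $C$ is smooth and $Q$ is locally free.
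\end{construction}

Along $\sigma$ we have $V_C=\OO_C^{\oplus r}$, which gives the cartesian squares (\ref{squares}).

\subsection{Properties}

\begin{lemma}\label{proper}
The loci $\cM$ and $\cQ$ are open in $\fX_d$. They are Deligne--Mumford stacks, proper over $B$.
\end{lemma}

\begin{proof}
To $S\subset V_C\subset W_C$ associate the subsheaf $S'=S\otimes L_C^{-1}\subset\OO_C^{\oplus N}$, of degree $-(d+k\ell)$. Locally $W_C/S$ is the direct sum of $Q$ and the vector bundle $W_C/V_C$. So the cokernel of $S'$ is flat, or locally free at a given point, exactly when $Q$ is. Unstable components are contracted by $p$, so $S$ and $S'$ have the same degree on each of them. Therefore $S$ satisfies (M) or (Q) if and only if $S'$ does. This proves openness. It also identifies $\cM$ and $\cQ$ with the substacks of
\[
B\times_{\Mgn}\Mgn(\G(k,N),d+k\ell)\quad\text{and}\quad B\times_{\Mgn}\Qgn(\G(k,N),d+k\ell)
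\]
on which the composition $S'\otimes L_C\to W_C\to W_C/V_C$ is zero. The vanishing of a map of vector bundles on a proper flat family defines a closed substack of the base. Both products are Deligne--Mumford and proper over $B$, and the lemma follows.
\end{proof}

\begin{proposition}\label{smooth}
The morphism $\fX_d\to\fM$ is smooth of relative dimension $b+\chi_d$.
\end{proposition}

\begin{proof}
Fix a point $(C,V,S)$. Restriction to $S$ and projection to $Q$ define a map of sheaves $\End V_C\to S^\vee\otimes Q$. It is surjective wherever $Q$ is locally free, so its cokernel has finite support. As $C$ is a curve, it induces a surjection on $H^1$. By Lemma \ref{base} and (\ref{leray}), the composition
\[
\delta:T\stackrel{\kappa}{\longrightarrow}H^1(C,\End V_C)\longrightarrow H^1(C,S^\vee\otimes Q)
\]
is surjective.

We now check the infinitesimal lifting criterion. Let $A'\to A$ be a surjection of local Artin $\C$-algebras with kernel $(t)\simeq\C$. Suppose we are given a deformation of $(C,V,S)$ over $A$ and an extension of the curve to $A'$. By Lemma \ref{base} the subbundle $V\subset W$ extends to $A'$, and its extensions $V'$ form a torsor under $T$.

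Fix $V'$. Locally on $C$ the subsheaf $S$ extends: lift the matrix of the inclusion, and note that the cokernel is flat by the local criterion. The local extensions form a torsor under the sheaf $S^\vee\otimes Q$. A global extension exists if and only if the class
\[
o(V')\in H^1(C,S^\vee\otimes Q)
\]
of this torsor vanishes. Replacing $V'$ by $V'+v$, for $v\in T$, multiplies its transition functions by $1+t\xi_{ij}$, where $(\xi_{ij})$ is a cocycle representing $\kappa(v)$. This changes the differences between local extensions of $S$ by the images of the $\xi_{ij}$ in $S^\vee\otimes Q$. So, up to a sign convention,
\[
o(V'+v)=o(V')+\delta(v).
\]
Since $\delta$ is surjective, some $V'$ has $o(V')=0$. This proves smoothness.

Now take $A'=\C[t]/(t^2)$ and keep the curve constant. The same description shows that the relative tangent space is an extension of $\ker\delta$ by $H^0(S^\vee\otimes Q)$. Its dimension is
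\[
b+\chi(S^\vee\otimes Q)=b+\chi(S^\vee\otimes V_C)-\chi(S^\vee\otimes S)=b+\chi_d.\qedhere
\]
\end{proof}

\begin{proposition}\label{dense}
The open substack $\cU$ is dense in $\fX_d$, and hence in both $\cM$ and $\cQ$.
\end{proposition}

\begin{proof}
Smooth morphisms are open, so the points with $C$ smooth are dense in $\fX_d$. Fix a smooth curve $C$ and let $F_d$ be the fiber of $\fX_d\to\fM$ over it. This is a scheme of finite type, empty or of pure dimension $b+\chi_d$. It suffices to show that $Q$ is torsion free on a dense subset of $F_d$.

Consider the points $(V,S)$ of $F_d$ at which the torsion of $Q$ has length $e>0$. Only finitely many $e$ occur. The saturation $\widetilde S$ of $S$ in $V$ gives a point $(V,\widetilde S)$ of $F_{d-e}$. We recover $S$ from $\widetilde S$ by passing $e$ times to a subsheaf of colength one. Each step depends on $k$ parameters, namely a point of $C$ and a hyperplane in the fiber of a rank $k$ bundle at that point. Our locus therefore has dimension at most
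\[
b+\chi_{d-e}+ke=b+\chi_d-(r-k)e<b+\chi_d.\qedhere
\]
\end{proof}

\subsection{Obstruction theories}

We use two general facts.

\begin{enumerate}
\item[(a)] Let $\pi:\mathcal C\to\mathfrak T$ be a family of prestable curves over an Artin stack locally of finite type. Let $Z\to\mathcal C$ be smooth, of finite type and with affine diagonal. An open substack $\cX$ of the stack of sections of $Z$, with universal section $f$, has a canonical obstruction theory
\[
(R\pi_*f^*\mathbb T_{Z/\mathcal C})^\vee\to\mathbb L_{\cX/\mathfrak T},
\]
compatible with base change in $\mathfrak T$. See \cite[Section 6]{bf} for maps, and \cite[Theorem 1.1]{webb} and \cite[Appendix A]{cjw} in general.

\item[(b)] Let $j:\mathfrak T'\to\mathfrak T$ be a regular embedding of smooth Artin stacks of pure dimension. Let $\cX$ be a Deligne--Mumford stack of finite type with a perfect obstruction theory relative to $\mathfrak T$. Then the pulled back theory on $\cX\times_{\mathfrak T}\mathfrak T'$ has virtual class $j^![\cX]^{\vv}$. This is \cite[Proposition 7.2]{bf}; global resolutions are unnecessary by \cite{kresch}.
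\end{enumerate}

\begin{proposition}\label{virtual}
We have $[\Mgn(\G,d)]^{\vv}=\sigma^![\cM]$ and $[\Qgn(\G,d)]^{\vv}=\sigma^![\cQ]$.
\end{proposition}

\begin{proof}
Let $\cX$ be $\cM$ or $\cQ$. On the universal curve over $\fB$ consider $Z=[\mathcal Hom(\OO^{\oplus k},V_C)/GL_k]$. A section of $Z$ is a rank $k$ bundle $S$ with a map to $V_C$, so $\cX$ is open in the stack of sections. Moreover
\[
f^*\mathbb T_{Z/\mathcal C}=[S^\vee\otimes S\to S^\vee\otimes V_C]\simeq S^\vee\otimes Q.
\]
By (a) we obtain an obstruction theory
\[
\phi:E=(R\pi_*(S^\vee\otimes Q))^\vee\to\mathbb L_{\cX/\fB}.
\]
It is perfect, of rank $\chi_d$, because $S^\vee\otimes Q$ is a flat family of coherent sheaves on curves.

Let $j:\fM\to\fB$ be the base change of $\sigma$. Along $j$ the bundle $V_C$ is trivial, and $\phi$ pulls back to the obstruction theory of Section \ref{two}. Both $j$ and $\sigma$ are regular embeddings of codimension $b$, so $j^!=\sigma^!$. By (b) it remains to show that $[\cX]^{\vv}=[\cX]$.

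By Proposition \ref{smooth}, $\cX\to\fB$ is a representable morphism between smooth stacks whose dimensions differ by $\chi_d$. It is therefore a local complete intersection morphism, and $\mathbb L_{\cX/\fB}$ is perfect in degrees $[-1,0]$ of rank $\chi_d$. The cone of $\phi$ is then perfect in degrees $[-2,0]$ and has rank zero. Its $h^0$ and $h^{-1}$ vanish by the definition of an obstruction theory, so it is a shifted vector bundle of rank zero. Thus $\phi$ is an isomorphism. The relative intrinsic normal cone is the whole of $h^1/h^0(E^\vee)$, and $[\cX]^{\vv}=[\cX]$.
\end{proof}

\section{Comparison of the virtual classes}\label{comparison}

\begin{proposition}\label{classes}
In $A_*(\Mgn\times\G^n)$ we have
\[
(st,ev)_*[\Mgn(\G,d)]^{\vv}=(st,ev)_*[\Qgn(\G,d)]^{\vv}.
\]
\end{proposition}

\begin{proof}
Let $Y\to B$ be the fiber product of the $n$ Grassmann bundles of $k$-planes in the fibers of $V$ at the markings, with $Y=B$ if $n=0$. Its restriction along $\sigma$ is $\Mgn\times\G^n$. As $Q$ is locally free at the markings, the fibers of $S$ there define a morphism $\fX_d\to Y$ over $B$. Its restrictions $e_M:\cM\to Y$ and $e_Q:\cQ\to Y$ are proper by Lemma \ref{proper}.

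The push-forward of an irreducible component is determined by its image and its degree over that image. Both can be read off from any dense open substack of the component. The morphisms $e_M$ and $e_Q$ agree on $\cU$, so Proposition \ref{dense} gives
\[
e_{M*}[\cM]=e_{Q*}[\cQ]\quad\text{in }A_*(Y).
\]
Refined Gysin maps on Deligne--Mumford stacks commute with proper push-forward \cite[Section 3]{vistoli}. Along $\sigma$ both $e_M$ and $e_Q$ restrict to $(st,ev)$. Applying $\sigma^!$ we find
\[
(st,ev)_*\sigma^![\cM]=(st,ev)_*\sigma^![\cQ],
\]
and we conclude by Proposition \ref{virtual}.
\end{proof}

\begin{theorem}\label{final}
Let $0<k<r$ and $2g-2+n\geq0$. For every $d$ and all $\gamma_1,\dots,\gamma_n\in A^*(\G(k,r))$,
\[
\int_{[\Mgn(\G(k,r),d)]^{\vv}}\prod_{i=1}^n ev_i^*\gamma_i
=\int_{[\Qgn(\G(k,r),d)]^{\vv}}\prod_{i=1}^n ev_i^*\gamma_i.
\]
\end{theorem}

\begin{proof}
By the projection formula it is enough to show that the two virtual classes have the same push-forward to $\G^n$. If $2g-2+n>0$, this follows from Proposition \ref{classes}. Otherwise $(g,n)$ is $(0,2)$ or $(1,0)$, and we may assume $d>0$.

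If $(g,n)=(0,2)$, there is no need to deform the bundle. Take $\fB=\fM$, $V_C=\OO_C^{\oplus r}$, $T=0$ and $b=0$. Since $H^1(C,\End V_C)=0$, the proofs of Propositions \ref{smooth} and \ref{dense} apply unchanged. They show that both moduli spaces are unobstructed and contain $\cU$ as a dense open substack. The virtual classes are thus fundamental classes, and their push-forwards to $\G^2$ agree as before.

If $(g,n)=(1,0)$, then $\G^n$ is a point and the virtual dimension is $rd>0$. Both push-forwards vanish.
\end{proof}

\begin{remark}
For $2g-2+n>0$, enlarging $Y$ also gives the finer comparison of \cite[Theorems 3 and 4]{mop}, in non-equivariant form. Put $P=\Qgn(\G(1,\binom rk),d)$. By \cite[Section 5]{mop} there are morphisms $\varphi_M$ and $\varphi_Q$ from $\Mgn(\G,d)$ and $\Qgn(\G,d)$ to $P$. Both pass to $\wedge^kS$, and $\varphi_M$ then replaces each rational tail by a base point of the same degree.

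Define $\mathcal P$ in the same way as $\cQ$, using rank one subsheaves of $\wedge^kV_C$. Its restriction along $\sigma$ is $P$. The proof of Lemma \ref{proper} embeds it as a closed substack of
\[
B\times_{\Mgn}\Qgn\bigl(\G(1,\tbinom Nk),d+k\ell\bigr).
\]
The morphisms $\varphi_M$ and $\varphi_Q$ for $\G(k,N)$ map $\cM$ and $\cQ$ to this product. They agree on $\cU$ and send it into $\mathcal P$. Since $\cM$ and $\cQ$ are reduced and $\cU$ is dense, both factor through $\mathcal P$. Along $\sigma$ they restrict to the morphisms for $\G(k,r)$, because the constructions commute with twisting by a line bundle pulled back from $\bar C$. The proof of Proposition \ref{classes}, with $\mathcal P\times_BY$ in place of $Y$, now yields
\[
(\varphi_M,ev)_*[\Mgn(\G,d)]^{\vv}=(\varphi_Q,ev)_*[\Qgn(\G,d)]^{\vv}\quad\text{in }A_*(P\times\G^n).
\]
The cotangent lines at the markings are pulled back from $P$, so descendant invariants agree as well.
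\end{remark}

\end{document}
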